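\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,esint}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\newcommand{\E}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ent}{\operatorname{Ent}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Harmonic functions in metric measure spaces\\ without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract}. Let $(X,d,\mu)$ be an $\RCD(-K,\infty)$ space, not
assumed to be doubling or locally compact. We prove that weak solutions of
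$Lu=-\lambda u+g$ with bounded $\lambda$ and $g$ are locally Lipschitz.
A dimension-free estimate bounds the gradient on $\theta B$ by the $L^p$-norm
on a ball $B$, and it holds exactly when $\theta<1-1/p$. The $L^1$ estimate,
the Harnack inequality and the Cheng--Yau estimate follow from a volume
comparison at a single scale. Conversely, the Harnack inequality forces
doubling. For $K=0$, the best Cheng--Yau constant is determined, up to absolute
constants, by the logarithm of the doubling constant.
\end{minipage}
\end{center}

\section{Introduction}

Koskela, Rajala and Shanmugalingam \cite{krs} showed that a curvature condition
on the heat semigroup makes Cheeger-harmonic functions locally Lipschitz on
Ahlfors regular spaces with a Poincar\'e inequality. Jiang \cite{ji} replaced
Ahlfors regularity by local doubling. His curvature condition reads
\begin{equation}\label{curv}
T_t(f^2)-(T_tf)^2\le (2t+c_\kappa(T)t^2)\,T_t(|Df|^2),\qquad 0<t<T.
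\end{equation}
Assuming also a local $L^2$-Poincar\'e inequality and stochastic completeness,
he proved that solutions of $Lu=-\lambda u$ in $2B=B(y_0,2R)$ satisfy
\begin{equation}\label{jiang}
\||Du|\|_{L^\infty(B)}\le C\Big(\frac1R+\sqrt{c_\kappa(R^2)}\Big)\fint_{2B}|u|\,d\mu,
\end{equation}
where $C$ depends on the doubling and Poincar\'e constants and on
$R^2\|\lambda\|_\infty$. From this he deduced the estimate of Cheng and Yau
\cite{chy} for positive harmonic functions. In this paper we keep only the
curvature condition, and we determine what doubling is needed for.

The later work closest to \cite{ji} assumes doubling or a dimension bound.
The Cheng--Yau estimate on $\RCD^*(K,N)$ spaces with $N<\infty$ is treated by
Hua, Kell and Xia \cite{hkx} and by Zhang and Zhu \cite{zz}. On doubling
Dirichlet spaces, Coulhon, Jiang, Koskela and Sikora \cite{cjks} characterize
estimates of type \eqref{jiang} by gradient bounds for the semigroup. Baudoin and
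Yang \cite[Theorem C]{by} have recently shown that doubling and the bound
$\||DT_tf|\|_\infty\le Ct^{-1/2}\|f\|_\infty$ suffice for the Cheng--Yau
estimate. On smooth weighted manifolds, Brighton \cite{br} estimates the
gradient of bounded harmonic functions under a Bakry--\'Emery bound alone, with
constants that involve the weighted mean curvature of a sphere. Hou and
Saloff-Coste \cite{hs} prove local boundedness and continuity of weak solutions
on locally compact Dirichlet spaces, under hypotheses that include local
ultracontractivity.

Throughout, $(X,d)$ is complete and separable, $\mu$ is a Borel measure of full
support that is finite on balls, and $(X,d,\mu)$ is an $\RCD(-K,\infty)$ space
with $K\ge0$. This is the intrinsic form of \eqref{curv}: every such space
satisfies \eqref{curv}, and the spaces of \cite{ji}, with their intrinsic
distance, belong to this class (Remark \ref{r-jiang}). The class also contains
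infinite-dimensional Hilbert spaces with log-concave probability measures of
full support.

For an open set $\Omega$, let $H^{1,2}_c(\Omega)$ consist of the functions in
$H^{1,2}(X)$ that vanish outside a bounded set at positive distance from
$X\setminus\Omega$. We write $u\in H^{1,2}_\loc(\Omega)$ if $u\psi\in H^{1,2}(X)$
for every Lipschitz $\psi\in H^{1,2}_c(\Omega)$. We say that $Lu\ge g$ in $\Omega$
if $u\in H^{1,2}_\loc(\Omega)$ and
$$-\int_\Omega Du\cdot D\phi\,d\mu\ge\int_\Omega g\phi\,d\mu
\qquad\text{for all }0\le\phi\in H^{1,2}_c(\Omega).$$
The relations $Lu\le g$ and $Lu=g$ are defined in the same way, and $u$ is
{\it harmonic} if $Lu=0$.

Our first result needs no further assumption on the space.

\begin{thm}\label{t1}
{\rm(i)} Let $Lu=-\lambda u+g$ in $B=B(y_0,R)$, where $\lambda,g\in L^\infty(B)$.
Then $u$ has a locally Lipschitz representative on $B$. Moreover, if
$1<p<\infty$ and $0<\theta<1-1/p$, there are $\delta\in(0,1)$ and $C>0$,
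depending only on $p$ and $\theta$, such that
\begin{multline}\label{main}
\|u\|_{L^\infty(\theta B)}+R\||Du|\|_{L^\infty(\theta B)}\\
\le e^{C(1+KR^2+R\|\lambda\|_\infty^{1/2})}
\left(\frac1{\mu(\delta B)}\int_B\big(|u|+R^2\|g\|_\infty\big)^p\,d\mu\right)^{1/p}.
\end{multline}

{\rm(ii)} If $1\le p<\infty$, $0<\theta<1$ and $\theta\ge1-1/p$, then no such
$\delta$ and $C$ exist, even for $K=0$ and $\lambda=g=0$. For $p\ge2$ there are an
$\RCD(0,\infty)$ space, a ball $B$ and a harmonic function $u\in L^p(B)$ such
that $|Du|$ is unbounded on $(1-1/p)B$.
\end{thm}

Thus the case $p=1$, which appears in \eqref{jiang}, requires information on
the measure. One scale is enough. For $B=B(y_0,R)$ and $0<\delta\le1$, put
$$N_\delta(B)=1+KR^2+\sup_{x\in B}\,\log\frac{\mu(B)}{\mu(B(x,\delta R))}.$$

\begin{thm}\label{t2}
There are absolute constants $\delta\in(0,1)$ and $C>0$ such that the following
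holds for every ball $B=B(y_0,R)$ with $N=N_\delta(B)<\infty$.

{\rm(i)} If $Lu=-\lambda u$ in $B$ and $\lambda\in L^\infty(B)$, then
$$\|u\|_{L^\infty(\frac12B)}+R\||Du|\|_{L^\infty(\frac12B)}
\le e^{C(N+R\|\lambda\|_\infty^{1/2})}\fint_B|u|\,d\mu.$$

{\rm(ii)} If $u$ is positive and harmonic in $B$, then
$$\frac{|Du|}{u}\le\frac{CN}{R}\quad\text{a.e. on }\tfrac12B,
\qquad\text{and}\qquad \sup_{\frac12B}u\le e^{CN}\inf_{\frac12B}u.$$
\end{thm}

The number $N_\delta(B)$ is finite when $B$ is totally bounded. Hence the
Harnack inequality holds on each ball of a locally compact $\RCD(-K,\infty)$
space, even if the measure is nowhere doubling. Theorem \ref{t2}(ii) has a
converse, again at a single scale.

\begin{thm}\label{t3}
Let $B=B(y_0,R)$, $r=R/200$ and $H\ge0$. Suppose that
$\sup_{B(x,r)}u\le e^H\inf_{B(x,r)}u$ whenever $x\in B$ and $u$ is positive and
harmonic in $B(x,2r)$. Then, with an absolute constant $C$,
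$$\mu(2B)\le e^{C(1+KR^2+H)}\mu(B).$$
\end{thm}

Consequently, the local doubling condition of \cite{ji} is equivalent to the
Cheng--Yau estimate with constants uniform over balls of bounded radius. The
constants match in the following sense.

\begin{cor}\label{cor}
{\rm(i)} Let $n\ge1$, and suppose that $\mu(B(x,2r))\le e^n\mu(B(x,r))$ for all
$x\in X$ and $r\le R$. If $u$ is positive and harmonic in $B(y_0,2R)$, then
$$\frac{|Du|}{u}\le C\Big(\frac nR+\sqrt{nK}\Big)\quad\text{a.e. on }B(y_0,R),$$
where $C$ is an absolute constant.

{\rm(ii)} Let $K=0$. Let $\mathcal D,\mathcal Y,\mathcal H\in[0,\infty]$ be the least
constants such that
$$\mu(2B)\le e^{\mathcal D}\mu(B),\qquad
\||D\log u|\|_{L^\infty(B)}\le\frac{\mathcal Y}{R},\qquad
\sup_Bu\le e^{\mathcal H}\inf_Bu$$
for all balls $B=B(y_0,R)$ and all positive harmonic functions $u$ in $2B$. Then
each of $1+\mathcal D$, $1+\mathcal Y$ and $1+\mathcal H$ is at most an absolute
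constant times any other.
\end{cor}

We do not decide whether \eqref{jiang} by itself, holding uniformly, forces
doubling.

The argument of \cite{ji} starts from Gaussian bounds and H\"older continuity,
which are not available here. We use instead the dimension-free Harnack
inequality of Wang \cite{wa}, proved on $\RCD$ spaces by H.~Li \cite{li},
together with weighted energy estimates of Davies--Gaffney type. These two tools
were combined to bound heat kernels by Gong and Wang \cite{gw} and by Tamanini
\cite{ta}. The idea that off-diagonal decay can compensate for very poor
small-time bounds is due, in infinite dimensions, to Bendikov and Saloff-Coste
\cite{bs}; see also \cite{hs}. The proof of Theorem \ref{t3} moves both variables
of the Green function, as in Barlow and Murugan \cite{bm}, and ends with the
entropy argument by which Sturm \cite{st} bounds volume growth.

Section 2 collects the facts we quote and proves two estimates for the heat
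semigroup. Section 3 treats bounded solutions. Section 4 contains the mean value
inequalities and the proofs of the results stated above.

Balls are open, $sB(x,r)=B(x,sr)$, and $p'=p/(p-1)$. The constants $C,c>0$ may
change from line to line, and depend only on the parameters named in the
statement being proved. Replacing $d$ by $d/R$ multiplies $K$, $\lambda$ and $g$
by $R^2$, so we may always normalize a given radius to be $1$. We may also
multiply $\mu$ by a constant.

\section{Preliminaries}

\subsection{Calculus under a curvature bound}

We refer to \cite{ags1,agmr,ags2,st} for the following facts. The condition
$\RCD(-K,\infty)$ has two parts. First, write $\Ent(f\mu)=\int f\log f\,d\mu$. Any
two probability measures with finite entropy and finite second moment are joined
by a $W_2$-geodesic $(\mu_s)_{0\le s\le1}$ such that
\begin{equation}\label{cd}
\Ent(\mu_s)\le(1-s)\Ent(\mu_0)+s\Ent(\mu_1)+\frac K2s(1-s)W_2(\mu_0,\mu_1)^2.
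\end{equation}
Second, the energy $\E(f,f)=\int|Df|^2\,d\mu$ is quadratic, where $|Df|$ is the
minimal weak upper gradient.

Then $X$ is a length space, and $\E(f,h)=\int Df\cdot Dh\,d\mu$ is a strongly
local Dirichlet form with domain $H^{1,2}(X)$ and generator $L$. The Leibniz and
chain rules hold. They give the Caccioppoli inequality
\begin{equation}\label{cacc}
\int\xi^2|Du|^2\,d\mu\le4\int u^2|D\xi|^2\,d\mu
\end{equation}
for $u$ harmonic in $\Omega$ and Lipschitz $\xi\in H^{1,2}_c(\Omega)$. They also
give Kato's inequality: if $Lu=g$, then $L|u|\ge-|g|$. For the latter, test with
$\phi u/\sqrt{u^2+\varepsilon}$, where $\phi\ge0$ is bounded, and let
$\varepsilon\to0$.

A function in $H^{1,2}(X)$ with $|Df|\le a$ has an $a$-Lipschitz representative.
This property localizes: if $u$ is bounded and $|Du|\le a$ near $x$, then $u$ is
$a$-Lipschitz near $x$. Indeed, multiplication by a cut-off shows that $u$ is
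continuous near $x$, and one then truncates $u-u(x)$ between
$\pm a(r-d(x,\cdot))^+$ with $r$ small.

The semigroup $T_t=e^{tL}$ is given at every point by integration against a
probability measure that is absolutely continuous with respect to $\mu$. It is
symmetric, contracts every $L^p$, and maps bounded functions to Lipschitz
functions. Put
$$\sigma(t)=\int_0^te^{-2Ks}\,ds,\qquad\text{so that}\qquad
\frac1{\sigma(t)}\le\frac1t+2K.$$
By \cite[Corollary 2.3]{ags2}, for $f\in H^{1,2}(X)$ and $h\in L^2(X)$ we have
\begin{equation}\label{grad}
|DT_tf|^2\le e^{2Kt}T_t(|Df|^2),\qquad 2\sigma(t)|DT_th|^2\le T_t(h^2)
\qquad\text{a.e.}
\end{equation}
Wang's inequality \cite[Theorem 3.1]{li} states that, for $f\ge0$, $\alpha>1$ and
all $x,y\in X$,
\begin{equation}\label{wang}
(T_tf(x))^\alpha\le T_t(f^\alpha)(y)
\exp\left\{\frac{\alpha\,d(x,y)^2}{4(\alpha-1)\sigma(t)}\right\}.
\end{equation}
Suppose $0\le f\le1$ and $f\ne0$. Using $f^\alpha\le f$ and optimizing in $\alpha$,
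we see that $\sqrt{-\log T_tf}$ is Lipschitz with constant
$(4\sigma(t))^{-1/2}$. This gives Hamilton's estimate \cite{ha},
\begin{equation}\label{ham}
|DT_tf|\le\sigma(t)^{-1/2}\,T_tf\,\sqrt{-\log T_tf}.
\end{equation}

\begin{rem}\label{r-jiang}
By \cite[Corollary 2.3]{ags2}, our spaces satisfy \eqref{curv} with the factor
$(e^{2Kt}-1)/K$, read as $2t$ if $K=0$. Conversely, take a space and a Cheeger
derivative as in \cite{ji}, and let $d_\E$ be the intrinsic distance of the
associated form. Doubling and the Poincar\'e inequality imply that $d_\E$ is
uniformly comparable to $d$ at small distances, that volumes grow at most
exponentially, and that functions with bounded derivative are continuous.
Expanding \eqref{curv} at $t=0$ gives the Bakry--\'Emery condition with
$K=c_\kappa(0+)/2$. Hence $(X,d_\E,\mu)$ is an $\RCD(-K,\infty)$ space with the
same $L$ and $|Du|$, by \cite[Theorems 3.17 and 4.17]{ags2}. This observation is
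also made in \cite{ke}. It serves only for comparison and is not used below.
\end{rem}

\subsection{Estimates for the heat semigroup}

The first lemma is a local $L^q$ estimate of Davies--Gaffney type. It uses no
curvature.

\begin{lem}\label{l-dg}
Let $1<q<\infty$, $\kappa=\max\{2,q'\}$ and $U=B(y,\rho)$. Let $s\mapsto z_s$
belong to $C([0,t];L^2(U))\cap C^1((0,t];L^2(U))$, with $z_0=0$. Suppose that
$Lz_s\ge\partial_sz_s$ in $U$ and $\int_U(z_s^+)^q\,d\mu\le M$ for $0<s\le t$.
Then, for $0<r<\rho$,
$$\int_{B(y,r)}(z_t^+)^q\,d\mu\le4M\exp\left\{-\frac{(\rho-r)^2}{\kappa t}\right\}.$$
\end{lem}

\begin{proof}
The function $(w^+)^q$ is a pointwise limit of convex functions $\Phi$ such that
$0\le\Phi(w)\le(w^+)^q$, $\Phi'$ is Lipschitz, and $(\Phi')^2\le\kappa\Phi\Phi''$
on $(0,\infty)$. For $q\le2$, take $\Phi=\beta^q$ with
$\beta(w)=\sqrt{(w^+)^2+\varepsilon^2}-\varepsilon$; the last inequality follows
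from the convexity of $\beta$. For $q>2$, take
$\Phi''(w)=q(q-1)\min\{w^+,1/\varepsilon\}^{q-2}$. Since $\Phi''$ is nondecreasing,
$\Phi'(w)^2=2\int_0^w\Phi'\Phi''\le2\Phi(w)\Phi''(w)$.

Fix $r<\rho_1<\rho$ and $a>0$. Let $\xi=\sinh\big(a(\rho_1-d(y,\cdot))^+\big)$, so
that $|D\xi|^2\le a^2(1+\xi^2)$, and put $I(s)=\int_U\xi^2\Phi(z_s)\,d\mu$. Testing
with $\xi^2\Phi'(z_s)$ gives
\begin{align*}
I'(s)&\le-\int_U\xi^2\Phi''(z_s)|Dz_s|^2\,d\mu+2\int_U\xi\Phi'(z_s)|Dz_s||D\xi|\,d\mu\\
&\le\kappa\int_U\Phi(z_s)|D\xi|^2\,d\mu\le\kappa a^2(I(s)+M).
\end{align*}
As $I(0)=0$, it follows that
$$\cosh^2(a(\rho_1-r))\int_{B(y,r)}\Phi(z_t)\,d\mu\le I(t)+M\le Me^{\kappa a^2t}.$$
Take $a=(\rho_1-r)/(\kappa t)$, and let $\rho_1\to\rho$ and $\varepsilon\to0$.
\end{proof}

The two constants in the exponent of the next lemma produce the threshold $1-1/p$.

\begin{lem}\label{l-off}
Let $1<p<\infty$, $y\in X$, $r>0$, $\ell\ge0$ and $f\ge0$. If $\ell>0$, assume that
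$f=0$ on $B(y,r+\ell)$. Then, for all $x\in X$ and $t>0$,
$$(T_tf(x))^p\le\frac{4M}{\mu(B(y,r))}
\exp\left\{\frac{p'(d(x,y)+r)^2}{2\sigma(t)}-\frac{\ell^2}{2p't}\right\},$$
where $M=\min\{\|f\|_p^p,\ \|f\|_\infty^p\,\mu(B(y,r+\ell))\}$.
\end{lem}

\begin{proof}
By monotone convergence we may take $f$ bounded with bounded support. Let
$\alpha=(p+1)/2$ and $q=p/\alpha$, so that $q'=2p'>2$. The functions
$z_s=T_s(f^\alpha)$ satisfy $\int_{B(y,r+\ell)}z_s^q\,d\mu\le M$. Hence
$$\int_{B(y,r)}z_t^q\,d\mu\le4Me^{-\ell^2/(2p't)},$$
trivially if $\ell=0$ and by Lemma \ref{l-dg} otherwise. For $w\in B(y,r)$, the
$q$-th power of \eqref{wang} gives
$$(T_tf(x))^p\le z_t(w)^q\exp\left\{\frac{p'(d(x,y)+r)^2}{2\sigma(t)}\right\}.$$
Averaging over $w$ proves the lemma.
\end{proof}

\section{From bounded to Lipschitz}

In this section we prove the counterpart of \cite[Theorem 3.1]{ji}. A single
ratio of volumes takes the place of the doubling and Poincar\'e constants.

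\begin{thm}\label{t-bdd}
For $0<\theta<1$ there are $\delta\in(0,1)$ and $C>0$, depending only on $\theta$,
with the following property. If $Lu=g$ in $B=B(y_0,R)$ and $u,g\in L^\infty(B)$,
then
$$\||Du|\|_{L^\infty(\theta B)}\le
C\left(\frac1R\sqrt{1+\log\frac{\mu(B)}{\mu(\delta B)}}+\sqrt K\right)\|u\|_{L^\infty(B)}
+CR\|g\|_{L^\infty(B)}.$$
\end{thm}

For the rest of the section, $B=B(y_0,1)$.

\begin{lem}\label{l-key}
Let $1<p<\infty$, $0<\theta<1/p'$ and $\delta=(1/p'-\theta)/3$. There are $c,C>0$,
depending only on $p$ and $\theta$, such that for $h\in L^p(X)$ and $t>0$,
$$(T_t|h|)^p\le\frac{Ce^{K-c/t}}{\mu(\delta B)}
\left(\int_X|h|^p\,d\mu+e^{1/t}\int_{(1-\delta)B}|h|^p\,d\mu\right)
\quad\text{on }\theta B.$$
\end{lem}

\begin{proof}
Since $p'(\theta+\delta)=1-2p'\delta$, every $x\in\theta B$ satisfies
$$\frac{p'(d(x,y_0)+\delta)^2}{2\sigma(t)}\le K+\frac{(1-2p'\delta)^2}{2p't}
=K-\frac ct+\frac{(1-2\delta)^2}{2p't},$$
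where $c=[(1-2\delta)^2-(1-2p'\delta)^2]/(2p')>0$. Apply Lemma \ref{l-off}, with
$y=y_0$ and $r=\delta$, to the part of $|h|$ outside $(1-\delta)B$ with
$\ell=1-2\delta$, and to the part inside with $\ell=0$.
\end{proof}

We apply this lemma to the difference between a solution and its heat flow at a
much shorter time $\eta t$. Lemma \ref{l-dg} then cancels the factor $e^{1/t}$.

\begin{prop}\label{p-app}
Let $2<q<\infty$ and $0<\theta<1-2/q$. There are $\delta,c\in(0,1)$ and $C>0$,
depending only on $q$ and $\theta$, with the following property. Let $Lu=g$ in
$B$, where $u,g\in L^\infty(B)$ are extended by zero to $X$. Then, for $0<t\le1$
and a.e. on $\theta B$,
$$|u-T_tu|+|D(u-T_tu)|\le C\sqrt{(1+K)t}\,\|g\|_\infty+Ce^{K-c/t}\mathcal M,$$
where $\mathcal M^q=\mu(\delta B)^{-1}\int_B(|u|+|g|)^q\,d\mu$.
\end{prop}

\begin{proof}
Take $\delta$ from Lemma \ref{l-key} with $p=q/2$, and put $\eta=\delta^2/2$. Define
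$$U_s=T_su-\int_0^sT_rg\,dr,\qquad z_s=u-U_s.$$
Since $L\int_0^sT_rg\,dr=T_sg-g$, we have $Lz_s=T_sg-LT_su=\partial_sz_s$ in $B$.
Also $z_0=0$, and $\|z_s\|_q\le2\|u\|_q+\|g\|_q$ for $s\le1$. Lemma \ref{l-dg},
applied to $z$ and $-z$ with $\kappa=2$, gives
$$\int_{(1-\delta)B}|z_{\eta s}|^q\,d\mu\le Ce^{-1/s}\mu(\delta B)\mathcal M^q,
\qquad0<s\le1.$$
Lemma \ref{l-key} with $h=z_{\eta s}^2$ therefore yields
$[T_s(z_{\eta s}^2)]^{1/2}\le Ce^{K/2-c/s}\mathcal M$ on $\theta B$.

By the semigroup property, $U_s-U_{(1+\eta)s}=T_sz_{\eta s}$. Hence \eqref{grad}
shows that, a.e. on $\theta B$,
$$|U_s-U_{(1+\eta)s}|+|D(U_s-U_{(1+\eta)s})|\le Ce^Ks^{-1/2}e^{-c/s}\mathcal M.$$
Take $s=t_k=(1+\eta)^{-k}t$ and sum over $k\ge1$. After decreasing $c$, the sum of
the right-hand sides is at most $Ce^{K-c/t}\mathcal M$. For every Lipschitz
$\zeta\in H^{1,2}_c(\theta B)$, the series $\sum_k\zeta(U_{t_k}-U_{t_{k-1}})$ thus
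converges in $H^{1,2}(X)$. Its sum is $\zeta(u-U_t)$, because $U_{t_k}\to u$ in
$L^2(X)$. We conclude that
$$|u-U_t|+|D(u-U_t)|\le Ce^{K-c/t}\mathcal M\quad\text{a.e. on }\theta B.$$
Finally, by \eqref{grad},
$$|U_t-T_tu|+|D(U_t-T_tu)|\le\|g\|_\infty\int_0^t\big(1+\sigma(r)^{-1/2}\big)\,dr
\le C\sqrt{(1+K)t}\,\|g\|_\infty,$$
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bdd}]
Let $R=1$, fix $q$ with $\theta<1-2/q$, and apply Proposition \ref{p-app} with
$$t=c\left(1+K+\log\frac{\mu(B)}{\mu(\delta B)}\right)^{-1}.$$
It gives $|D(u-T_tu)|\le C(\|u\|_\infty+\|g\|_\infty)$ on $\theta B$. By
\eqref{grad}, $|DT_tu|\le(1/t+2K)^{1/2}\|u\|_\infty$. Adding the two bounds proves
the theorem.
\end{proof}

\section{Proof of the main results}

We begin with a dimension-free mean value inequality, which replaces Moser
iteration.

\begin{lem}\label{l-sup}
Let $1<p<\infty$, $0<\theta<1/p'$ and $\delta=(1/p'-\theta)/3$. Let $v\ge0$ satisfy
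$Lv\ge-\Lambda v$ in $B=B(y_0,R)$, where $\Lambda\ge0$ is a constant. Then
$$\|v\|_{L^\infty(\theta B)}\le C(p,\theta)\,e^{KR^2+2R\sqrt\Lambda}
\left(\frac1{\mu(\delta B)}\int_Bv^p\,d\mu\right)^{1/p}.$$
\end{lem}

\begin{proof}
Let $R=1$, denote the last factor by $\mathcal M$, and assume it is finite. Put
$U=(1-\delta/2)B$ and $f=v\one_U\in L^2(X)$. The functions
$z_s=e^{-\Lambda s}f-T_sf$ satisfy $z_0=0$, $z_s^+\le f$ on $X$, and
$Lz_s\ge\partial_sz_s$ in $U$. With $\eta=\delta^2/(4\max\{2,p'\})$, Lemma
\ref{l-dg} gives
$$\int_{(1-\delta)B}(z_{\eta s}^+)^p\,d\mu\le4e^{-1/s}\int_Bv^p\,d\mu.$$
Put $V_s=e^{\Lambda s}T_sf$. By Lemma \ref{l-key} with $h=z_{\eta s}^+$, we have on
$\theta B$
$$V_s-V_{(1+\eta)s}=e^{\Lambda(1+\eta)s}\,T_sz_{\eta s}
\le Ce^{\Lambda(1+\eta)s+K-c/s}\mathcal M.$$
Let $0<t\le1$ and sum over $s=(1+\eta)^{-k}t$, $k\ge1$. Since $V_s\to f$ in
$L^2(X)$ as $s\to0$, we obtain, a.e. on $\theta B$,
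$$v\le e^{\Lambda t}\big(T_tf+Ce^K\mathcal M\big)\le Ce^{K+\Lambda t+1/t}\mathcal M.$$
The second inequality is Lemma \ref{l-key} with $h=f$. Now take
$t=1/(1+\sqrt\Lambda)$.
\end{proof}

The next two lemmas prepare for Theorem \ref{t2}. By a {\it density on} a ball we
mean a bounded function $f\ge0$ that vanishes outside the ball and has integral $1$.

\begin{lem}\label{l-ker}
There are absolute constants $c_0\in(0,1)$ and $C_0\ge5$ with the following
property. Let $B=B(y_0,1)$, $\mu(B)=1$, $\delta\le10^{-3}$ and
$N=N_\delta(B)<\infty$. If $0<t\le1$ and $f$ is a density on $\frac18B$, then
\begin{align}
T_t\one_{X\setminus B(x,1/8)}(x)&\le e^{C_0N-2c_0/t}&&\text{for }x\in\tfrac78B,\label{k1}\\
T_tf+|DT_tf|&\le e^{C_0N-2c_0/t}&&\text{a.e. on }B\setminus\tfrac14B,\label{k2}\\
T_tf&\le e^{C_0N+1/t}&&\text{on }B.\label{k3}
\end{align}
\end{lem}

\begin{proof}
We use Lemma \ref{l-off} with $y=x\in B$ and $r=\delta$, noting that
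$\mu(B(x,\delta))\ge e^{-N}$ and $K\le N$. The choice $p=2$, $\ell=1/8-\delta$
gives \eqref{k1}, since then $M\le\mu(B(x,1/8))\le1$.

Now let $\ell=1/17$, so that $\delta+\ell<1/16$, and put $\omega=e^{-\ell^2/(11t)}$.
For $p\in\{4/3,2\}$ we have $p'/(2p)\le2$ and $2pp'\le11$. Hence, with
$E=e^{CN+2\delta^2/t}$, all $x\in B$ and $\phi\ge0$ satisfy
\begin{equation}\label{k4}
T_t\phi(x)\le E\|\phi\|_p,\qquad\text{and}\qquad
T_t\phi(x)\le E\omega\|\phi\|_p\ \text{ if }\phi=0\text{ on }B(x,\tfrac1{16}).
\end{equation}
Let $h=T_tf$. Since $\int h\phi\,d\mu=\int fT_t\phi\,d\mu$, the case $p=4/3$ gives
$\|h\|_4\le E$. It also gives $\|h\|_{L^4(B(x,1/16))}\le E\omega$ for
$x\notin\frac14B$.

Next apply \eqref{k4} with $p=2$ to $h^2$. For $x\notin\frac14B$, treat separately
its parts inside and outside $B(x,1/16)$. We get
$$T_t(h^2)\le E^3\ \text{ on }B,\qquad
T_t(h^2)\le2E^3\omega\ \text{ on }B\setminus\tfrac14B.$$
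Both $(T_{2t}f)^2$ and $2\sigma(t)|DT_{2t}f|^2$ are at most $T_t(h^2)$. Since
$6\delta^2\le6\cdot10^{-6}<\ell^2/11$, the estimates \eqref{k2} and \eqref{k3}
follow.
\end{proof}

Fix the absolute constant $\epsilon=\min\{1/8,\sqrt{c_0}/4\}$.

\begin{lem}\label{l-har}
Let $B=B(y_0,R)$, $\delta\le\min\{\epsilon,10^{-3}\}$, $N=N_\delta(B)<\infty$ and
$v\ge0$. The following holds with an absolute constant $C$.

{\rm(i)} If $Lv\ge-\Lambda v$ in $B$, where $\Lambda\ge0$, then
$\|v\|_{L^\infty(\frac18B)}\le e^{C(N+R\sqrt\Lambda)}\fint_Bv\,d\mu$.

{\rm(ii)} If $Lv\le0$ in $B$, then
$\fint_{\epsilon B}v\,d\mu\le e^{CN}\essinf_{\epsilon B}v$.
\end{lem}

\begin{proof}
Let $R=1$ and $\mu(B)=1$, and put
$$\tau=\frac{c_0}{C_0N},\qquad m=e^{-c_0/\tau}=e^{-C_0N}<\frac1{100}.$$
Then $K\tau\le1$, and the right-hand sides of \eqref{k1} and \eqref{k2} are at
most $m$ for $t\le\tau$. Let $A=\frac78B\setminus\frac34B$, and let $\psi$ be
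Lipschitz with $\one_{\frac34B}\le\psi\le\one_{\frac78B}$.

Both parts rest on one identity. Let $0\le F\in L^1\cap L^\infty$ and
$F_s=T_sF$. Suppose that $F_s\le b$ a.e. on $A$ for $0<s\le\tau$, where $b>0$. Let
$\Phi$ be smooth and convex, zero on $(-\infty,b]$ and affine near $+\infty$. Put
$\phi_s=\psi\Phi(F_s)$ and $I(s)=\int v\phi_s\,d\mu$. Then $I$ is continuous on
$[0,\tau]$, and $I'(s)=-\E(v\psi\Phi'(F_s),F_s)$ for $s>0$, since $F_s$ is bounded
and Lipschitz. Both $\Phi(F_s)$ and $\Phi'(F_s)$ vanish a.e. where $|D\psi|\ne0$.
Therefore
\begin{equation}\label{id}
I'(s)=-\int Dv\cdot D\phi_s\,d\mu-\int v\psi\,\Phi''(F_s)|DF_s|^2\,d\mu,
\qquad0\le\phi_s\in H^{1,2}_c(B).
\end{equation}

(i) Let $f$ be a density on $\frac18B$, and let $\chi$ be $4$-Lipschitz with
$\one_{\frac38B}\le\chi\le\one_{\frac58B}$. Take $F=f+\chi$, $b=1/4$, and $\Phi$
with $\Phi(w)=w-1/2$ for $w\ge3/4$. For $s\le\tau$, \eqref{k1} and \eqref{k2} give
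$F_s\le2m<b$ on $A$ and $F_s\ge1-m$ on $\frac14B$. In particular $\Phi''(F_s)=0$
on $\frac14B$. On $B\setminus\frac14B$ we have $|DF_s|\le m+4e$, by \eqref{k2} and
\eqref{grad}. So \eqref{id} gives
$$I'(s)\ge-\Lambda I(s)-C\int_Bv\,d\mu.$$
Since $\psi\Phi(F)\ge f$, integration and \eqref{k3} show that for $0<t\le\tau$,
$$\int vf\,d\mu\le I(0)\le e^{\Lambda t}\Big(I(t)+C\int_Bv\,d\mu\Big)
\le Ce^{\Lambda t+C_0N+1/t}\int_Bv\,d\mu.$$
Choose $1/t=1/\tau+\sqrt\Lambda$ and take the supremum over $f$.

(ii) Let $f$ be a density on $\epsilon B$, and put $h=T_{\tau/2}f$. We have
$1/\sigma(\tau/2)\le4/\tau$. Thus \eqref{wang} with $\alpha=2$ gives, for
$x,y\in\epsilon B$,
$$\big(T_{\tau/2}\sqrt h\,(y)\big)^2\le e^{8\epsilon^2/\tau}\,T_\tau f(x)
\le m^{-1/2}\,T_\tau f(x).$$
Take square roots and integrate against $f(y)\,d\mu(y)$. By symmetry, H\"older's
inequality and \eqref{k1},
$$T_\tau f(x)\ge\sqrt m\Big(\int_Xh^{3/2}\,d\mu\Big)^2
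\ge\sqrt m\Big(\int_Bh\,d\mu\Big)^3\ge\sqrt m\,(1-m)^3\ge3m.$$
Now use \eqref{id} with $F=f$, $b=m$ and $(w-2m)^+\le\Phi(w)\le w^+$, as
\eqref{k2} allows. It gives $I'\le0$, whence
$$\int vf\,d\mu\ge I(0)\ge I(\tau)\ge m\int_{\epsilon B}v\,d\mu
\ge me^{-N}\fint_{\epsilon B}v\,d\mu.$$
Taking the infimum over $f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(i) Let $R=1$, $v=|u|+\|g\|_\infty$ and $\Lambda=1+\|\lambda\|_\infty$. Then
$|-\lambda u+g|\le\Lambda v$, so $Lv\ge-\Lambda v$ by Kato's inequality. Fix
$\theta_1\in(\theta,1-1/p)$, and then $q>\max\{2,p\}$ with
$\theta/\theta_1<1-2/q$. Put $\mathcal M^p=\mu(\delta B)^{-1}\int_Bv^p\,d\mu$, where
$\delta=\delta(p,\theta)$ is small enough for the two steps that follow.

First, Lemma \ref{l-sup} gives
$$S:=\|v\|_{L^\infty(\theta_1B)}\le Ce^{K+2\sqrt\Lambda}\mathcal M.$$
Second, rescale $\theta_1B$ to radius $1$ and apply Proposition \ref{p-app} and
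\eqref{grad} with $t=1$. Scaling back, we get
$$\||Du|\|_{L^\infty(\theta B)}\le
Ce^K\Lambda\left[S+\Big(\frac1{\mu(\delta B)}\int_{\theta_1B}v^q\,d\mu\Big)^{1/q}\right]
\le Ce^K\Lambda\big[S+S^{1-p/q}\mathcal M^{p/q}\big].$$
These two bounds imply \eqref{main}.

If $B(x,2r)\subset B$, then $u\in L^2(B(x,r))$. Applying \eqref{main} on $B(x,r)$
with $p=2$ shows that $u$ and $|Du|$ are bounded near $x$. Hence $u$ is locally
Lipschitz in $B$.

(ii) For $a>0$, the real line with $d\mu_a=\frac a2e^{-a|x|}\,dx$ is an
$\RCD(0,\infty)$ space, because the density is log-concave. The function
$$u_a(x)=\operatorname{sgn}(x)\,(e^{a|x|}-1)$$
is harmonic, since $e^{-a|x|}u_a'$ is constant. Let $B=(-1,1)$. Then
$$\|u_a'\|_{L^\infty(\theta B)}=ae^{a\theta},\qquad
\|u_a\|_{L^p(B)}\le\begin{cases}(p-1)^{-1/p}\,e^{a(1-1/p)},&p>1,\\ a,&p=1.\end{cases}$$
For every $\delta>0$ we have $\mu_a(\delta B)\to1$ as $a\to\infty$. So
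\eqref{main} fails for large $a$ whenever $\theta>0$ and $\theta\ge1-1/p$.

Now let $p\ge2$ and $a_k=4^k$, and equip $X=\ell^2$ with
$\mu=\bigotimes_{k\ge1}\mu_{a_k}$. This measure has full support and is the
$W_2$-limit of its finite-dimensional projections. By stability \cite{ags1}, the
space is $\RCD(0,\infty)$. For each $k$ it splits as $\mathbb R\times X_k$, where
$X_k$ carries the other coordinates, and
$|Df|^2=|\partial_kf|^2+|D_{X_k}f|^2$ by tensorization \cite{ags1,ags2}. Hence
$u_{a_k}(x_k)$ is harmonic in the unit ball $B$ of $\ell^2$, and its norm in
$L^p(B)$ is at most $e^{a_k/p'}$. The series
$$u(x)=\sum_{k\ge1}2^{-k}e^{-a_k/p'}u_{a_k}(x_k)$$
therefore converges in $L^p(B)$, and in $H^{1,2}_\loc(B)$ by \eqref{cacc}. Its sum
is harmonic, and
$$|Du|\ge|\partial_ku|=2^ke^{a_k(|x_k|-1/p')}.$$
Thus the essential supremum of $|Du|$ on $\frac1{p'}B$ is at least $2^k$ for every
$k$.
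\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $B'\subset B$ has radius $sR$ with $\delta\le s\le1$, then
$N_{\delta/s}(B')\le N_\delta(B)$. We only use balls with $s\ge\epsilon/16$. We
can therefore fix an absolute $\delta$ so small that Lemma \ref{l-har} applies to
all of them with the given $N$, and that the volume ratios in Theorem \ref{t-bdd}
and Proposition \ref{p-app}, for $\theta=1/2$ and $q=6$, are at most $e^N$. Since
$X$ is separable, it suffices to bound $u$ and $|Du|$ near each $x\in\frac12B$.
Let $B_1=B(x,R/2)$.

(i) We have $\mu(B_1)\ge e^{-N}\mu(B)$. Kato's inequality and Lemma
\ref{l-har}(i) give
$$\|u\|_{L^\infty(\frac18B_1)}\le e^{C(N+R\|\lambda\|_\infty^{1/2})}\fint_B|u|\,d\mu.$$
Theorem \ref{t-bdd}, applied on $\frac18B_1$ with $g=-\lambda u$, bounds the
gradient.

(ii) Let $B_2=\frac\epsilon8B_1$. Lemma \ref{l-har}(i) on $\epsilon B_1$ and Lemma
\ref{l-har}(ii) on $B_1$ give
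$$\sup_{B_2}u\le e^{CN}\fint_{\epsilon B_1}u\,d\mu\le e^{C_1N}\inf_{B_2}u.$$
Rescale so that $B_2$ has radius $1$; then $K\le N$. Normalize $u$ so that
$e^{-C_1N}\le u\le1$ on $B_2$, and put $f=u\one_{B_2}$. Take $t=1/(C_2N)$ with a
large absolute constant $C_2$. Proposition \ref{p-app} gives, a.e. on
$\frac12B_2$,
$$|u-T_tf|+|D(u-T_tf)|\le Ce^{2N-c/t}\le\tfrac12e^{-C_1N}\le\tfrac12u.$$
In particular $\frac12e^{-C_1N}\le T_tf\le\frac32u$ there. By \eqref{ham},
$$|Du|\le\tfrac12u+\tfrac32u\,\sqrt{(C_2+2)N}\,\sqrt{C_1N+1}\le CNu.$$
Scaling back proves the gradient estimate. The Harnack inequality follows by
integrating $\log u$ along almost minimizing curves that start at $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $R=1$, so that $r=1/200$, and write $V(s)=\mu(sB)$. We may assume that
$V(2)\ge2V(1)$. Harmonic functions are continuous by Theorem \ref{t1}, and the
assumed Harnack inequality extends to nonnegative ones by adding constants. Let
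$W$ be the space of functions in $H^{1,2}(X)$ that vanish a.e. outside $B$.

{\it Step 1: a spectral gap.} Since $\int_{2B}T_1\one_B\,d\mu\le V(1)\le V(2)/2$,
some $y\in2B$ has $T_1\one_{X\setminus B}(y)\ge1/2$. By \eqref{wang} with
$\alpha=2$,
$$T_1\one_{X\setminus B}\ge\gamma:=\tfrac14e^{-9(1+2K)/2}\quad\text{on }B.$$
For $f\in W$, symmetry and the inequality $2|f(x)f(y)|\le f(x)^2+f(y)^2$ give
$$\int fT_1f\,d\mu\le\int f^2\,T_1\one_B\,d\mu\le(1-\gamma)\int f^2\,d\mu.$$
By the spectral theorem,
\begin{equation}\label{gap}
\E(f,f)\ge\int f(f-T_1f)\,d\mu\ge\gamma\int f^2\,d\mu,\qquad f\in W.
\end{equation}
Hence, for each $y\in\frac14B$, there is a unique $v_y\in W$ such that
$$\E(v_y,\phi)=\fint_{B(y,r)}\phi\,d\mu\qquad\text{for all }\phi\in W.$$
Testing with the negative part shows that $v_y\ge0$. Moreover, $v_y$ is harmonic
in every ball $B(w,2r)\subset B$ with $d(w,y)\ge3r$.

{\it Step 2: a pair of poles.} Let $v_0=v_{y_0}$ and
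$A=\{1/16<d(y_0,\cdot)<1/4\}$. Take a $16$-Lipschitz function $\psi$ with
$\one_{\frac18B}\le\psi\le\one_{\frac3{16}B}$, and a $32$-Lipschitz function
$\xi\in H^{1,2}_c(A)$ equal to $1$ on $\frac3{16}B\setminus\frac18B$. By
\eqref{cacc},
$$1=\E(v_0,\psi)\le16\,V(\tfrac14)^{1/2}\Big(\int\xi^2|Dv_0|^2\,d\mu\Big)^{1/2}
\le CV(\tfrac14)\sup_Av_0.$$
So there is $y_1\in A$ with $v_0(y_1)\ge a:=c/V(\frac14)$. Put $v_1=v_{y_1}$. The
Harnack inequality, used twice, gives
$$e^Hv_1(y_0)\ge\fint_{B(y_0,r)}v_1\,d\mu=\E(v_0,v_1)
=\fint_{B(y_1,r)}v_0\,d\mu\ge e^{-H}a.$$

{\it Step 3: chaining.} Let $z\in\frac12B$, and choose $\{i,j\}=\{0,1\}$ so that
$d(z,y_i)\le d(z,y_j)$. Then $d(z,y_i)<1/2$. Join $y_i$ to $z$ by a curve of
length less than $d(z,y_i)+r$. Every point $w$ of this curve satisfies
$B(w,2r)\subset B$ and
$$d(w,y_j)\ge d(z,y_i)-d(z,w)\ge d(w,y_i)-r.$$
Thus $2d(w,y_j)\ge d(y_0,y_1)-r>6r$, and $v_j$ is harmonic in $B(w,2r)$. An
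absolute number of applications of the Harnack inequality along the curve gives
$v_j(z)\ge e^{-CH}v_j(y_i)$. By Step 2,
$$v_0+v_1\ge b:=e^{-CH}a\quad\text{a.e. on }\tfrac12B.$$
The function $f=\min\{v_0+v_1,b\}$ lies in $W$, and \eqref{gap} yields
$$\gamma b^2V(\tfrac12)\le\E(f,f)=\E(v_0+v_1,f)\le2b.$$
Therefore
\begin{equation}\label{half}
V(\tfrac12)\le e^{C(1+K+H)}V(\tfrac14).
\end{equation}

{\it Step 4: passing to $2B$.} Apply \eqref{cd} with $s=1/9$ to the normalized
restrictions $\mu_0$ and $\mu_1$ of $\mu$ to $\frac14B$ and $2B$. The measure
$\mu_{1/9}$ is carried by points at distance $d(x_0,x_1)/9<1/4$ from $x_0$, where
$x_0\in\frac14B$ and $x_1\in2B$. It is thus concentrated on $\frac12B$, and
Jensen's inequality gives
$$-\log V(\tfrac12)\le\Ent(\mu_{1/9})
\le-\tfrac89\log V(\tfrac14)-\tfrac19\log V(2)+CK.$$
In other words,
$$\log\frac{V(2)}{V(1/4)}\le9\log\frac{V(1/2)}{V(1/4)}+CK.$$
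Together with \eqref{half}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $x\in B(y_0,R)$ and $r=\min\{R,\sqrt{n/K}\}$, with $r=R$ if $K=0$. For
$z\in B(x,r)$ we have
$\mu(B(x,r))\le\mu(B(z,2r))\le e^{Cn}\mu(B(z,\delta r))$. Hence
$N_\delta(B(x,r))\le Cn$, and Theorem \ref{t2}(ii) gives $|Du|/u\le Cn/r$ near $x$.

(ii) Part (i) gives $\mathcal Y\le C(1+\mathcal D)$. Integration along curves from
the center gives $\mathcal H\le2\mathcal Y$. Theorem \ref{t3} gives
$\mathcal D\le C(1+\mathcal H)$.
\end{proof}

\end{document}
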